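\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\five}{\stackrel{5}{\sim}}

\begin{document}
\begin{center}
{\LARGE Montesinos links up to 5-moves\\[4pt] and closed 3-braids up to $(2,2)$-moves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Key Words: {\it 5-move, rational move, Montesinos link, mutation, dihedral cover, quantum invariant, Reidemeister torsion}

\medskip
\noindent Abstract.\\
{\footnotesize
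We complete the classification of Montesinos links up to 5-moves, begun by D\c abkowski, Ishiwata and Przytycki and by Stoimenow. Mutation turns out to be a composition of 5-moves. The remaining classes, on which the 5-move invariant given by the Jones polynomial vanishes, are separated by a quantum invariant of irregular dihedral covers. We also complete the classification up to $(2,2)$-moves of closed 3-braids and of links with at most 9 crossings, by showing that $9_{40}$, its mirror image and $9_{49}$ lie in three different classes. For this we use colorings by an extension of the Heisenberg group of order 125.}

\tableofcontents

\section{Introduction}

An $n$-move inserts $n$ half-twists into two parallel strands of an unoriented link. A $(2,2)$-move replaces the tangle $[0]$ by the rational tangle $[\pm\frac52]$. We always allow inverse moves. Two $(2,2)$-moves produce a 5-move, so 5-move equivalence, written $\five$, refines $(2,2)$-move equivalence. Neither relation reduces all links to trivial ones. The Jones polynomial shows this for 5-moves, and the Burnside groups of D\c abkowski and Przytycki \cite{D-P} show it for $(2,2)$-moves. One is therefore led to classify natural families of links.

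D\c abkowski, Ishiwata and Przytycki \cite[Theorem 5.1]{DIP} classified Montesinos links up to 5-moves, except for two questions (Problems 5.3 and 5.4 there). Does the order of the columns matter? And when are two connected sums of figure eight knots, Hopf links and trivial links equivalent? Stoimenow \cite{St} reached essentially the same list of representatives up to mutation, and expected that inequivalent mutants exist.\footnote{The preprint version of \cite{St} states that its list has no repetitions. The invariants used there agree on $4_1$ and on its connected sum with two Hopf links, however, and the later paper \cite{DIP} records this case as open.}

We answer both questions. Mutant links are $n$-move equivalent for every odd $n$. Two of the connected sums above are 5-move equivalent only if they have the same summands. This gives our main result, Theorem \ref{main}: a list without repetitions of the 5-move classes of Montesinos links, with a rule for reading the class from the fractions modulo 5.

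For $(2,2)$-moves, it is shown in \cite{DIP,DIP2} that a closed 3-braid, or a link with at most 9 crossings, is equivalent to a trivial link, $9_{49}$, $9_{40}$ or the mirror image $\bar 9_{40}$. These three knots have the same fifth Burnside group, and \cite[Subsection 2.3]{DIP} asks whether they are equivalent. Theorem \ref{twotwo} shows that no two of them are.

For closed 3-braids up to 5-moves our result is partial. We settle one of the two pairs left undecided in \cite[Theorem 4.1]{DIP}, so the number of classes is 23 or 24.

We build on several earlier ideas. Local moves that preserve an irregular branched cover go back to Montesinos for 3-fold covers \cite{Mo}; for dihedral covers compare Harikae and Uchida \cite{H-U}. The behavior of quantum invariants under $\frac1n$-surgery was found by Lackenby \cite{La} and Gilmer \cite{Gi}. Our invariant $\omega$ is of Dijkgraaf--Witten type \cite{D-W}, and its invariance is analogous to that of triple cup products in \cite{Gi}.

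We first construct the invariants, for $(2,2)$-moves in Section 2 and for 5-moves in Section 3. Section 4 treats 3-braids up to 5-moves, and Section 5 treats Montesinos links. From Section 2, the main theorem needs only Subsection 2.1.

Our notation follows \cite{DIP}. Thus $T_n$ is the trivial link of $n$ components, $H$ is the Hopf link, $T*T'$ is the horizontal product of tangles, and $T^N$, $T^D$ are the two closures of a tangle. We write $\Sigma(L)$ for the double branched cover of $S^3$ along $L$, and put $\zeta=e^{2\pi i/5}$, $\varphi=\frac{1+\sqrt5}2$ and $\Z_5=\Z/5\Z$.

\section{New invariants of $(2,2)$-moves and their applications}

We attach two numbers, $\omega$ and $\theta$, to a suitably colored link. Taking the mirror image negates the first and fixes the second.

\subsection{Colorings by involutions}

Let $G$ be a finite group with a conjugacy class of involutions in which the product of any two distinct members has order 5. A {\it $G$-coloring} of $L$ is a homomorphism $\psi:\pi_1(S^3-L)\to G$ taking the meridians into this class. For the dihedral group $D_5$ of order 10, with reflections $x\mapsto 2a-x$ of $\Z_5$, these are the Fox 5-colorings.

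Suppose that $L'$ is obtained from $L$ by a 5-move or a $(2,2)$-move in a ball $B$. Let $F=\partial B$ and $X=S^3-\operatorname{int}B$. The double branched covers of the two tangles in $B$ are solid tori $V$ and $V'$ with the same boundary. If $\mu$ is the meridian of $V$, then the meridian of $V'$ is $a\mu+5\lambda$ for a suitable longitude $\lambda$. For a 5-move we can take $a=\pm1$.

The group of a rational tangle is generated by two meridians and is a quotient of $\pi_1(F-L)$. Hence $G_B=\psi(\pi_1(F-L))$ either has order 2 or is isomorphic to $D_5$. We call $B$ {\it monochromatic} in the first case and {\it bichromatic} in the second.

\begin{lemma}\label{local}
(i) The $G$-colorings of $L$ and $L'$ correspond bijectively, so that corresponding colorings agree on $X$. They have the same image in $G$.

(ii) If $B$ is bichromatic, then for either tangle the 5-fold branched cover $\tilde B\to B$ given by the action of $G_B\cong D_5$ on $\Z_5$ is a ball.
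\end{lemma}

\begin{proof}
(i) A $G$-coloring of a rational tangle takes values in a subgroup of a copy of $D_5$, so it is a Fox 5-coloring. Fox 5-colorings of $[0]$ and of $[\frac5q]$ are determined by the colors of the endpoints. In both cases the only condition is that the two upper endpoints have one color and the two lower endpoints have one color. Van Kampen's theorem now gives the bijection. The images agree because $\pi_1(X-L)$ maps onto both link groups.

(ii) As a pair, a rational tangle is homeomorphic to the product of an interval and a disk with two marked points. The cover of this disk is connected, and each marked point has three preimages. Its Euler characteristic is $5-2-2=1$, so it is a disk.
\end{proof}

\subsection{The Heisenberg group and a volume cocycle}

Let $E$ be the set $\Z_5^3$ with the product
\begin{equation}\label{heis}
(x,y,z)(x',y',z')=\Bigl(x+x',\,y+y',\,z+z'+\frac{xy'-x'y}2\Bigr).
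\end{equation}
Let $\iota$ be the automorphism $(x,y,z)\mapsto(-x,-y,z)$. For the rest of this section, $G=E\rtimes\langle\iota\rangle$.

The involutions of $G$ are the elements $r_v=(v,0)\iota$ with $v\in\Z_5^2$. They are all conjugate, and the product of two distinct ones is a noncentral element of $E$, of order 5. Direct multiplication gives
\begin{equation}\label{three}
r_ur_vr_w=(0,0,-\delta/2)\,r_{u-v+w},\qquad\text{where }\delta=\det(v-u,\,w-u).
\end{equation}
The involutions $r_u,r_v,r_w$ generate $G$ exactly when $\delta\neq0$.

For $g_0,\dots,g_3\in E$, regarded as vectors, put
\[
\Omega(g_0,g_1,g_2,g_3)=\det(g_1-g_0,\ g_2-g_0,\ g_3-g_0)\in\Z_5 .
\]
Left translations are affine maps of determinant 1, so $\Omega$ is left invariant. The cocycle identity follows by expanding a $5\times5$ determinant with two rows of ones. Thus $\Omega$ is a homogeneous 3-cocycle on $E$. It vanishes identically on each cyclic subgroup, because such a subgroup lies in a line.

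A $G$-coloring $\psi$ induces a homomorphism $\pi_1(\Sigma(L))\to E$. Let $\omega(L,\psi)\in\Z_5$ be the value of the pull-back of $[\Omega]$ on the fundamental class of $\Sigma(L)$.

\begin{lemma}\label{omega}
The number $\omega(L,\psi)$ is preserved by $(2,2)$-moves.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the double branched cover of $X$. Corresponding colorings define one homomorphism $\pi_1(\tilde X\cup V\cup V')\to E$. In this space, $[\Sigma(L)]-[\Sigma(L')]$ is the fundamental class of the lens space $V\cup -V'$. Its fundamental group is cyclic, so $[\Omega]$ vanishes on it.
\end{proof}

\subsection{Twisted torsion and $(2,2)$-moves}

Let $K=\Q(\zeta)$ and $h=1-\zeta$, and let $\OO$ be the localization of $\Z[\zeta]$ at $(h)$. It is a discrete valuation ring with $5\OO=h^4\OO$. The Schr\"odinger representation of $G$ on the module $S$ of functions $f:\Z_5\to\OO$ is
\[
((x,y,z)f)(n)=\zeta^{z+yn+xy/2}f(n+x),\qquad (\iota f)(n)=f(-n).
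\]
It is unitary in the basis $e_0,\dots,e_4$ of delta functions. Noncentral elements of $E$ have trace 0, and involutions have eigenvalues $1,1,1,-1,-1$.

Let $\psi$ be a surjective $G$-coloring and $Y\to S^3$ the associated regular branched cover. Triangulate $S^3$ with $L$ as a subcomplex, and form the complex of coinvariants
\[
C=(S\otimes C_*(Y))_G .
\]
Choose a lift of each simplex, fixed by $\iota$ if the simplex lies in $L$. A simplex not contained in $L$ contributes to $C$ a copy of $S$, with basis $e_0,\dots,e_4$. A simplex in $L$ contributes $S/(1-\iota)S$, with basis $e_0,e_1,e_2$.

Let $\tau(L,\psi)\in K$ be the Reidemeister torsion of $C\otimes K$, or 0 if this complex is not acyclic. We use the convention of \cite{Tu}, in which a complex concentrated in degrees 2 and 1 has torsion $\det\partial$. Other choices of lifts, orders and orientations multiply $\tau$ by $\pm\zeta^j$. The coefficient module is constant on each open simplex, so the usual proof of invariance under subdivision \cite{Mi1,Tu} applies. Hence $\tau$ is an invariant of $(L,\psi)$ up to $\pm\zeta^j$.

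\begin{lemma}\label{bound}
For every surjective $G$-coloring, $h^2\tau(L,\psi)\in\OO$.
\end{lemma}

\begin{proof}
We may assume that $C\otimes K$ is acyclic. The valuation of $\tau$ is then
\[
\ell(H_1(C))-\ell(H_0(C))-\ell(H_2(C)),
\]
where $\ell$ denotes length \cite{Tu}. In $H_0(C)=S_G$, translations identify all the $e_n$, and the action of the center shows that $h$ kills them. So $\ell(H_0(C))\le1$.

Since $H_2(C\otimes K)=0$, the module $H_2(C)$ is a quotient of $H_3(C\otimes K/\OO)$. The manifold $Y$ is closed, connected and oriented. The group $G$ preserves its orientation and acts freely on its 2- and 3-simplices. Hence $H_3(C\otimes K/\OO)\cong(S\otimes K/\OO)^G$. An invariant function $\Z_5\to K/\OO$ is constant and is killed by $h$. So $\ell(H_2(C))\le1$.
\end{proof}

\begin{definition}
A surjective $G$-coloring $\psi$ is {\it minimal} if $h^2\tau(L,\psi)$ is a unit of $\OO$. Equivalently, $5|\tau|^2=5\tau\bar\tau$ is a unit. In this case $\theta(L,\psi)$ denotes the class of $5|\tau(L,\psi)|^2$ in $\OO/5\OO$.
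\end{definition}

\begin{proposition}\label{theta}
A $(2,2)$-move takes minimal colorings to minimal colorings and preserves $\theta$.
\end{proposition}

\begin{proof}
Let $\psi$ be a minimal coloring of $L$. Take triangulations for $L$ and $L'$ that agree on $X$. Over $K$ or $\C$ we have an exact sequence of based complexes
\[
0\to C(X)\to C\to C(B,F)\to0 .
\]
The complex $C$ is acyclic exactly when all the connecting maps $\partial_i:H_i(B,F)\to H_{i-1}(X)$ of twisted homology are isomorphisms. We will see that $H_i(B,F)=0$ for $i\le1$. For acyclic $C$, multiplicativity of torsion \cite{Mi1} then gives
\begin{equation}\label{glue}
\tau=\pm\,\tau(X)\,\tau(B,F)\,\frac{\det\partial_2}{\det\partial_3}.
\end{equation}
The terms on the right are computed with chosen homology bases. We fix the basis for $X$ once and for all.

{\it Case 1: $B$ is bichromatic.} The character of $S$ on $G_B\cong D_5$ equals 5 at the identity, 0 at the other rotations and 1 at the reflections. So we can fix a unitary $G_B$-isomorphism of $S\otimes\C$ with the permutation representation on $\Z_5$.

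For either tangle, this identifies $C(B,F)\otimes\C$ with $C_*(\tilde B,\partial\tilde B;\C)$. The two preferred bases differ by matrices whose determinants have absolute value 1. Indeed, over a simplex not contained in the link both bases are orthonormal. Over a simplex in the link both are orthogonal in the quotient metric, with squared lengths $1,\frac12,\frac12$.

By Lemma \ref{local}(ii), $\tilde B$ is a ball. So $H_*(B,F)$ is spanned by its fundamental class, and $|\tau(B,F)|=1$ in this basis. The map $\partial_3$ sends this class to the class of the sphere $\partial\tilde B$. That sphere lies over $F$ and is the same for both tangles. By (\ref{glue}), $|\tau|$ is unchanged.

{\it Case 2: $B$ is monochromatic.} After conjugation we may assume that $G_B=\langle\iota\rangle$. Any rational tangle, colored by $\iota$, can be put into $B$, and the resulting coloring is surjective. Let $\tau_{a,b}$ be the torsion obtained when the solid torus $V_{a,b}$ covering the tangle has meridian $a\mu+b\lambda$. Thus $\tau_{1,0}=\tau(L,\psi)$.

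Write $S\otimes K=S^+\oplus S^-$ for the eigenspaces of $\iota$, so that $\dim S^-=2$. The covering involution of $V_{a,b}$ fixes its relative fundamental class and negates the class of a meridian disk. Therefore $H_3(B,F)=S^+$ and $H_2(B,F)=S^-$, and the other groups vanish. Fix bases of $S^\pm$.

All rational tangles are homeomorphic as pairs, so $\tau(B,F)$ is independent of $(a,b)$ up to $\pm\zeta^j$. The map $\partial_3$ is also independent of $(a,b)$. The map $\partial_2$ sends $f\in S^-$ to the class of $f\otimes(a\mu+b\lambda)$. It is linear in $(a,b)$, and it is invertible for $(a,b)=(1,0)$. By (\ref{glue}), there is a $2\times2$ matrix $U$ over $K$ such that, up to $\pm\zeta^j$,
\[
\tau_{a,b}=\tau_{1,0}\det(aI+bU)=\tau_{1,0}\,(a^2+ab\operatorname{tr}U+b^2\det U).
\]
This also holds when $\partial_2$ is singular, as both sides are then zero.

Now $h^2\tau_{1,0}$ is a unit. Lemma \ref{bound}, applied to $\tau_{0,1}$ and $\tau_{1,1}$, shows that $\det U$ and $\operatorname{tr}U$ lie in $\OO$. The link $L'$ has $b=5$, so the last factor is congruent to $a^2\equiv\pm1$ modulo $5\OO$. Hence the new coloring is minimal and has the same $\theta$.
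\end{proof}

By Lemmas \ref{local} and \ref{omega} and Proposition \ref{theta}, the set
\[
\mathcal I(L)=\{(\omega(L,\psi),\theta(L,\psi)):\ \psi\text{ is a minimal coloring of }L\}
\]
is an invariant of $(2,2)$-move equivalence.

\subsection{Classification of 3-braids and links up to 9 crossings under $(2,2)$-moves}

Let $\Lambda_k$ be the closure of the 3-braid $(\sigma_1\sigma_2)^{6k}$.

\begin{theorem}\label{twotwo}
(i) Closed 3-braids form exactly six $(2,2)$-move equivalence classes. They are represented by $T_1$, $T_2$, $T_3$, $\Lambda_1$, $\Lambda_2$ and $\Lambda_{-2}$.

(ii) A link with at most 9 crossings is $(2,2)$-move equivalent to exactly one of $9_{49}$, $9_{40}$, $\bar9_{40}$ and the trivial links $T_n$, $n\ge1$.
\end{theorem}

We first compute our invariants for $\Lambda_k$. Color the tops of the three strands by $r_u,r_v,r_w$ and put $g=r_ur_vr_w$. The braid $(\sigma_1\sigma_2)^{6k}$ consists of $2k$ full twists, so it conjugates the colors by $g^{\pm2k}$. This element is central by (\ref{three}). Hence every triple $(u,v,w)$ defines a coloring $\psi$ of $\Lambda_k$, and $\psi$ is surjective exactly when $\delta\ne0$.

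\begin{lemma}\label{compute}
There is a sign $\varepsilon$ with the following property. For $k=\pm1,\pm2$, every surjective coloring $\psi$ of $\Lambda_k$ is minimal, and
\[
\omega(\Lambda_k,\psi)=\varepsilon k\delta^2,\qquad
\theta(\Lambda_k,\psi)=\frac{|1-\zeta^{k\delta}|^2}{|1-\zeta^{\delta}|^2}.
\]
\end{lemma}

\begin{proof}
The manifold $\Sigma(\Lambda_1)$ is the Brieskorn manifold of type $(2,3,6)$, a circle bundle over the torus with Euler number $\pm1$ \cite{Mi2}. So it is $\Gamma\backslash\R^3$, where $\R^3$ has the product (\ref{heis}) and
\[
\Gamma=\{(x,y,z):\ x,\ y,\ z-xy/2\in\Z\}.
\]
The group $\Gamma$ acts by volume preserving affine maps, with covolume 1. The formula for $\Omega$ defines a $\Z[\frac12]$-valued cocycle on $\Gamma$, equal to six times the signed volume of a straight simplex. Its value on the fundamental class is therefore $\pm6$.

Consider a homomorphism $\Gamma\to E$ sending the generators $(1,0,0)$ and $(0,1,0)$ to $p$ and $q$. It is reduction modulo 5 followed by the linear map
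\[
(x,y,z)\mapsto xp+yq+(0,0,cz),\qquad c=p_1q_2-p_2q_1 .
\]
This map has determinant $c^2$, which is $\pm1$ if the homomorphism is onto. Thus $\omega(\Lambda_1,\psi)=\pm1$ for surjective $\psi$.

Any two surjective colorings differ by conjugation by an element of $E$ and by an automorphism of $G$ that fixes $\iota$ and sends $(v,z)$ to $(Av,z\det A)$, with $A\in GL_2(\Z_5)$. Conjugation changes neither $\delta$ nor $\omega$. The automorphism multiplies $\delta$ by $\det A$ and $\omega$ by $(\det A)^2$. So $\omega(\Lambda_1,\psi)=\varepsilon\delta^2$ for a fixed sign $\varepsilon$.

Multiplying the angle around the braid axis by $k$ defines a map $S^3\to S^3$ of degree $k$. The preimage of $\Lambda_1$ is $\Lambda_k$, and a coloring pulls back to the coloring with the same top colors. The map lifts to a degree $k$ map of the double branched covers. This proves the formula for $\omega$.

To compute the torsion, write $S^3=V_1\cup V_2$, where $V_2$ is a tubular neighborhood of the axis. Put $\eta=\zeta^{-\delta/2}$, with the exponent taken in $\Z_5$. By (\ref{three}), on $S$ we have
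\[
\det(1-g)=(1-\eta)^3(1+\eta)^2=(1-\eta)(1-\eta^2)^2 .
\]
Since $|1-\eta|\,|1-\eta^2|=\sqrt5$, this number has absolute value $\sqrt5\,|1-\zeta^\delta|\neq0$. The core of $V_2$ is sent to $g$. So $V_2$ and its boundary torus are acyclic, with torsions of absolute values $|\det(1-g)|^{-1}$ and $1$.

The solid torus $V_1$ is the mapping torus of $2k$ boundary twists of a disk $\Delta$ with three branch points. Over $K$, the twisted homology of $\Delta$ vanishes in degrees 0 and 2, and its Euler characteristic is $5-3\cdot2=-1$. So $H_1(\Delta)$ has dimension one.

The meridian of $V_2$ is sent to $1\in G$, so the monodromy lifts to the cover of $\Delta$ as a map fixing the boundary pointwise. Outside a collar, this lift is the central deck transformation $g^{\pm2k}$. It therefore acts on $H_1(\Delta)$ as $\zeta^{\pm k\delta}$. By the Wang sequence, $V_1$ is acyclic, with torsion of absolute value $|1-\zeta^{k\delta}|$. The Mayer--Vietoris formula gives
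\[
|\tau(\Lambda_k,\psi)|=\frac{|1-\zeta^{k\delta}|}{\sqrt5\,|1-\zeta^{\delta}|}.
\]
Thus $5|\tau|^2$ is a unit and has the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twotwo}]
By \cite[Theorem 2.5]{DIP}, a closed 3-braid is equivalent to a trivial link, $\Lambda_1$ or $\Lambda_{\pm2}$. By the same theorem, a link with at most 9 crossings is equivalent to a trivial link, $9_{49}$, $9_{40}$ or $\bar9_{40}$. These three knots are equivalent to $\Lambda_{-1}$, $\Lambda_2$ and $\Lambda_{-2}$, respectively \cite[Proposition 2.7]{DIP2}.

The number of Fox 5-colorings separates the trivial links. It is at most $5^3$ for a closed 3-braid, so only $T_1,T_2,T_3$ occur in (i). For a trivial link, $\pi_1(\Sigma(T_n))$ is free and $\omega$ is always zero. By Lemma \ref{compute}, none of $\Lambda_{\pm1},\Lambda_{\pm2}$ is equivalent to a trivial link (this was first shown in \cite{D-P}).

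Finally, $|1+\zeta^\delta|^2$ equals $\varphi^2$ if $\delta^2=1$ and $\varphi^{-2}$ if $\delta^2=-1$. Lemma \ref{compute} gives
\begin{align*}
\mathcal I(\Lambda_{\pm1})&=\{(1,1),\ (-1,1)\},\\
\mathcal I(\Lambda_{2})&=\{(2\varepsilon,\varphi^2),\ (-2\varepsilon,\varphi^{-2})\},\\
\mathcal I(\Lambda_{-2})&=\{(-2\varepsilon,\varphi^2),\ (2\varepsilon,\varphi^{-2})\}.
\end{align*}
The values of $\omega$ separate the first set from the other two. The last two differ because $\varphi^2-\varphi^{-2}=\sqrt5\notin5\OO$.
\end{proof}

\section{A new invariant of 5-moves and its applications}

The Jones polynomial at $e^{\pi i/5}$ vanishes on every link with a summand $4_1$. In this section we construct a multiplicative 5-move invariant that is nonzero on $4_1$.

\subsection{The $SO(3)$ invariant at a fifth root of unity}

Put $d=\sqrt{1+\varphi^2}$, so that $d^2=\sqrt5\,\varphi$. We use the unitary $SO(3)$ Witten--Reshetikhin--Turaev theory at a fifth root of unity \cite{BHMV}. Its modular matrices are
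\[
\mathsf s=\frac1d\begin{pmatrix}1&\varphi\\ \varphi&-1\end{pmatrix},\qquad
\mathsf t=\begin{pmatrix}1&0\\0&\zeta^2\end{pmatrix}.
\]
For a closed connected oriented 3-manifold $M$, let $Z(M)$ be the absolute value of its invariant, normalized by $Z(S^3)=1$. We need three known facts.
\begin{enumerate}
\item[(Z1)] $Z(M\#M')=Z(M)Z(M')$, and $Z(S^1\times S^2)=d$.
\item[(Z2)] $Z$ is unchanged by $\pm\frac15$-surgery on a framed knot in $M$ \cite{Gi}. The reason is that $\mathsf t^5=1$.
\item[(Z3)] If $M$ is obtained by surgery on a linear chain of unknots with framings $a_1,\dots,a_n$, then $Z(M)$ is $d$ times the absolute value of the upper left entry of $\mathsf s\mathsf t^{a_1}\mathsf s\cdots\mathsf t^{a_n}\mathsf s$.
\end{enumerate}
The manifolds $\Sigma(H)=\R P^3$ and $\Sigma(4_1)=L(5,2)$ come from the chains $(2)$ and $(2,3)$. Using $\zeta+\zeta^4=\varphi^{-1}$, we get
\begin{equation}\label{values}
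Z(\Sigma(H))=\frac{|1+\varphi^2\zeta^4|}{d}=\varphi,\qquad
Z(\Sigma(4_1))=\frac{|1+\varphi^2(\zeta^4+\zeta)-\varphi^2|}{d^2}=0 .
\end{equation}

\subsection{Irregular dihedral covers and 5-moves}

For a nonconstant Fox 5-coloring $c$ of $L$, let $N(L,c)$ be the irregular dihedral cover. This is the connected 5-fold branched cover of $S^3$ in which the meridian of an arc colored $a$ permutes the sheets by $x\mapsto2a-x$.

\begin{definition}
Put
\[
w(L,c)=\begin{cases}d^2\,Z(N(L,c))&\text{if $c$ is not constant,}\\ Z(\Sigma(L))^2&\text{if $c$ is constant,}\end{cases}
\qquad W(L)=\frac15\sum_c w(L,c),
\]
where the sum runs over all Fox 5-colorings of $L$.
\end{definition}

\begin{theorem}\label{W}
(i) $W$ is an invariant of 5-move equivalence.

(ii) $W(L_1\#L_2)=W(L_1)W(L_2)$, whichever components are used to form the connected sum.
\end{theorem}

\begin{proof}
(i) Let $L'$ be obtained from $L$ by a 5-move in $B$, and let $c'$ correspond to $c$ under Lemma \ref{local}(i). We show that $w(L,c)=w(L',c')$.

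If $c$ is constant, so is $c'$. The manifolds $\Sigma(L)$ and $\Sigma(L')$ differ by a $\pm\frac15$-surgery, and (Z2) applies.

If $c$ is not constant, then $N(L,c)$ and $N(L',c')$ agree over $X$. When $B$ is bichromatic, each is obtained from this common part by attaching a ball, by Lemma \ref{local}(ii). So they are homeomorphic. When $B$ is monochromatic, its monodromy has one fixed point and two 2-cycles. The preimage of $B$ then consists of a ball and two copies of the solid torus $V$, and the move replaces each copy by $V'$. Thus $N(L',c')$ is obtained from $N(L,c)$ by two $\pm\frac15$-surgeries, and (Z2) applies again.

(ii) A coloring $c$ of $L=L_1\#L_2$ is a pair of colorings $c_1,c_2$ that agree on the two arcs used to form the sum. We claim that
\[
w(L,c)=w(L_1,c_1)\,w(L_2,c_2).
\]
If both $c_i$ are constant, this follows from (Z1). Otherwise, note that a ball meeting a link in one unknotted arc is covered by three balls. In particular, the summing sphere is covered by three spheres. If just one coloring is constant, say $c_2$, then
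\[
N(L,c)=N(L_1,c_1)\,\#\,\Sigma(L_2)\,\#\,\Sigma(L_2).
\]
If neither is constant, two connected manifolds are glued along three spheres, and
\[
N(L,c)=N(L_1,c_1)\,\#\,N(L_2,c_2)\,\#\,(S^1\times S^2)\,\#\,(S^1\times S^2).
\]
In both cases the claim follows from (Z1).

Adding a constant to a coloring does not change $w$. So the sum of $w(L_i,c_i)$ over the colorings with a prescribed color on a given arc is $W(L_i)$. Summing the claim over all $c$ gives $5W(L)=5W(L_1)W(L_2)$.
\end{proof}

\begin{example}\label{rational}
For a nonconstant coloring of a 2-bridge link, both bridge balls are bichromatic. So $N(L,c)=S^3$ by Lemma \ref{local}(ii), and $w(L,c)=d^2$. The links $T_1$ and $H$ have only constant colorings, while $T_2$ and $4_1$ each have 20 nonconstant ones. From (Z1) and (\ref{values}) we obtain
\[
W(T_1)=1,\qquad W(H)=\varphi^2,\qquad W(T_2)=5d^2,\qquad W(4_1)=4d^2 .
\]
\end{example}

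\begin{corollary}\label{sums}
Let $L$ be a connected sum, formed in any way, of $k$ copies of $4_1$, $m$ copies of $H$ and $n$ copies of $T_2$. Then the 5-move equivalence class of $L$ determines $(k,m,n)$.
\end{corollary}

\begin{proof}
By Theorem \ref{W} and Example \ref{rational},
\[
W(L)=(4d^2)^k\varphi^{2m}(5d^2)^n\in\Q(\sqrt5).
\]
The norms of $d^2$ and $\varphi^2$ over $\Q$ are 5 and 1. So the norm of $W(L)$ is $80^k125^n$, which determines $k$ and $n$. The value $W(L)$ then determines $m$.
\end{proof}

Conversely, two such sums with the same $(k,m,n)$ are 5-move equivalent \cite[Lemma 5.5]{DIP}. This solves Problem 5.4 of \cite{DIP}.

\begin{example}
The links $4_1\#4_1\#4_1$ and $4_1\#T_2\#T_2$ are not separated by the Jones and Kauffman polynomial criteria \cite[Remark 3.11]{DIP}. Their values of $W$ are $64d^6$ and $100d^6$.
\end{example}

\section{3-braid links up to 5-move equivalence}

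Theorem 4.1 of \cite{DIP} lists 25 links that represent all closed 3-braids up to 5-moves. It separates them, except possibly for the two pairs $9^2_{40},\bar9^2_{40}$ and $8^3_{10},\bar8^3_{10}$.

\begin{theorem}
The link $9^2_{40}$ is 5-move equivalent to its mirror image. Hence closed 3-braids form either 23 or 24 classes under 5-moves.
\end{theorem}

\begin{proof}
The link $9^2_{40}$ and its mirror image are 5-move equivalent to $\Lambda_1$ and $\Lambda_{-1}$ \cite[Table 4.1, rows (36) and (40)]{DIP}. So it suffices to find an amphicheiral link in the class of $\Lambda_1$.

Let $\sigma$ generate the 2-strand braid group. Let $J(a,b)$ be the unoriented satellite of the zero-framed Hopf link whose two patterns are the closures of $\sigma^a$ and $\sigma^b$. The symmetries of the Hopf link show that $J(a,b)=J(b,a)$, and that the mirror image of $J(a,b)$ is $J(-a,-b)$. Hence $J(1,-1)$ is amphicheiral.

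The closure of $\sigma$ together with its axis is the closure of $\sigma_1\sigma_2\sigma_1^2\sigma_2=\sigma_2^2\sigma_1\sigma_2^2$, which is also the closure of $\sigma^4$. Doubling the axis shows that $J(1,b)$ is the closure of
\[
(\sigma_2\sigma_1^2\sigma_2)^2\sigma_1^{b}=(\sigma_1\sigma_2)^6\sigma_1^{b-4}.
\]
For $b=-1$ this link differs from $\Lambda_1$ by one 5-move.
\end{proof}

We have not been able to decide whether $8^3_{10}$ is 5-move equivalent to its mirror image.

\section{5-move equivalence of Montesinos links}

The Montesinos link with columns $[\frac{p_i}{q_i}]$, in lowest terms, is
\[
M_{[\frac{p_1}{q_1},\dots,\frac{p_r}{q_r}]}=\bigl([\tfrac{p_1}{q_1}]*\cdots*[\tfrac{p_r}{q_r}]\bigr)^N .
\]
We allow integer columns and the column $[\infty]=[\frac10]$. Allowing $[\infty]$ adds no classes, since $[\infty]\five[\frac15]$. Writing $m[\frac pq]$ for a column repeated $m$ times, put
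\begin{gather*}
P(m,s)=M_{[m[\frac12],[s]]},\qquad Q(k,m)=M_{[k[\frac25],m[\frac12]]},\\
R(k,m,n)=M_{[[\infty],k[\frac25],m[\frac12],n[\infty]]}.
\end{gather*}
A Montesinos link with a column $[\infty]$ is a connected sum of the denominators of its other columns. So $R(k,m,n)$ is a connected sum of $k$ copies of $4_1$, $m$ copies of $H$ and $n$ copies of $T_2$.

\begin{theorem}\label{main}
(1) Every Montesinos link is 5-move equivalent to exactly one link of the following list:
\begin{enumerate}
\item[(i)] $P(m,s)$ with $m\ge3$ and $-2\le s\le2$;
\item[(ii)] $Q(k,m)$ with $k\ge1$, $m\ge0$ and $k+m\ge3$;
\item[(iii)] $R(k,m,n)$ with $k,m,n\ge0$.
\end{enumerate}

(2) Let $L=M_{[\frac{p_1}{q_1},\dots,\frac{p_r}{q_r}]}$. With all congruences taken modulo 5, put
\begin{gather*}
a=\#\{i: q_i\equiv0,\ p_i\equiv\pm1\},\qquad k=\#\{i: q_i\equiv0,\ p_i\equiv\pm2\},\\
m=\#\{i: q_i\equiv\pm2\}.
\end{gather*}
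Then
\[
L\five\begin{cases}
R(k,m,a-1)&\text{if }a\ge1,\\
Q(k,m)&\text{if }a=0,\ k\ge1,\\
P(m,s),\ \ s\equiv2m+\sum_i p_iq_i^{-1},&\text{if }a=k=0.
\end{cases}
\]
\end{theorem}

The three families are those of \cite[Theorem 5.1]{DIP}. Two things are new: the order of the columns in (ii) can be fixed, and there are no repetitions within (iii). We deal with the order of the columns in Subsection 5.1 and finish the proof in Subsection 5.2.

\subsection{Mutation and odd moves}

\begin{proposition}\label{mutation}
Let $n$ be odd. Every 2-tangle is $n$-move equivalent, relative to its boundary, to each of its three rotations by $\pi$. Hence mutant links are $n$-move equivalent.
\end{proposition}

\begin{proof}
Let $T^{\rm h}$ be the rotation of $T$ about the horizontal axis. A flype is an isotopy from $T*[1]$ to $[1]*T^{\rm h}$. Since $n$ is odd, $n$ flypes take $T*[n]$ to $[n]*T^{\rm h}$. One $n$-move changes $T$ to $T*[n]$, and another changes $[n]*T^{\rm h}$ to $T^{\rm h}$.

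The same argument with vertical twists gives the rotation about the vertical axis. The third rotation is the composition of these two.
\end{proof}

\begin{corollary}\label{order}
Permuting the columns of a Montesinos link does not change its 5-move equivalence class.
\end{corollary}

\begin{proof}
A rational tangle is isotopic to its rotation about the vertical axis \cite{K-L}. So for rational $T$ and $T'$, this rotation takes $T*T'$ to $T'*T$. By Proposition \ref{mutation}, two 5-moves transpose any two adjacent columns.
\end{proof}

This answers Problem 5.3 of \cite{DIP} affirmatively.

\subsection{Completing the classification}

We use three results of \cite{DIP}.
\begin{enumerate}
\item[(A)] If $(p,q)\equiv\pm(p',q')$ modulo 5, then $[\frac pq]\five[\frac{p'}{q'}]$ (Proposition 2.11).
\item[(B)] Every rational link is 5-move equivalent to $T_1$, $T_2$, $H$ or $4_1$ (Theorem 2.9).
\item[(C)] The links in (i) and (ii) are pairwise inequivalent under 5-moves, and none of them is equivalent to a link in (iii) (Theorem 5.1(2)).
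\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2), following the reduction in \cite{DIP}. By (A), the columns counted by $a$ reduce to $[\infty]$, and those counted by $k$ reduce to $[\frac25]$. A column counted by $m$ reduces to $[\frac12]*[j]$, where $p_iq_i^{-1}\equiv3+j$. Each remaining column reduces to $[j]$, where $p_iq_i^{-1}\equiv j$.

By Corollary \ref{order}, we can put the resulting columns in any order. The integer columns then combine into one column $[s]$, with
\[
s\equiv\sum_{5\nmid q_i}p_iq_i^{-1}-3m\equiv2m+\sum_{5\nmid q_i}p_iq_i^{-1}.
\]
If $a\ge1$, we remove $[s]$ by the isotopy $[\infty]*[s]=[\infty]$ and reach $R(k,m,a-1)$. If $a=0$ and $k\ge1$, then (A) gives $[\frac25]*[s]=[\frac{2+5s}5]\five[\frac25]$, and we reach $Q(k,m)$. If $a=k=0$, we have $P(m,s)$, and 5-moves reduce $s$ modulo 5. This proves (2).

The links $P(m,s)$ with $m\le2$ and $Q(k,m)$ with $k+m\le2$ are rational. By (B), they are equivalent to links in (iii). So every Montesinos link is equivalent to a link of the list.

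By (C), two equivalent links of the list either coincide or both belong to (iii). In the second case they coincide by Corollary \ref{sums}.
\end{proof}

\end{document}
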